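\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\F{\ensuremath{\mathcal{F}}}
\newcommand\C{\ensuremath{\mathcal{C}}}
\newcommand\T{\ensuremath{\mathcal{T}}}
\newcommand\D{\ensuremath{\mathcal{D}}}
\newcommand\ORD{\hbox{\sc Ord}}

\begin{document}

\title{Minor-closed classes and orderings without forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Forests and outerplanar graphs are characterized by a vertex ordering that avoids finitely many patterns. By Schnyder's theorem, so are planar graphs, if three orderings are allowed. We prove that every minor-closed class has a characterization of this kind. For each such class $\C$ there are an integer $d$ and a finite set $\F$ of patterns such that a graph is in $\C$ if and only if it has $d$ vertex orderings in which no member of $\F$ occurs. In particular, every minor-closed class is definable in strict NP.

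The theorem covers the graphs on any fixed surface, the $K_t$-minor-free graphs, and the linklessly and knotlessly embeddable graphs. For these classes one ordering suffices once every edge has been subdivided a fixed number of times.

The proof rests on an exact structure theorem. Every graph of $\C$ is obtained from a template of bounded treewidth by filling holes with plane graphs, and the template can be chosen so that every other way of filling its holes also gives a graph of $\C$.
\end{abstract}

\section{Problem definition and motivation}

A {\em $d$-ordered graph} is a finite simple graph with $d$ linear orderings $<_1,\dots,<_d$ of its vertices. A $d$-ordered graph $F$, called a {\em pattern}, {\em occurs} in another one if it is isomorphic to an induced subgraph by a map preserving each of the $d$ orderings. For a set $\F$ of patterns, let $\ORD^d(\F)$ be the class of graphs having $d$ orderings in which no member of $\F$ occurs. We write $\ORD(\F)$ when $d=1$.

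Damaschke \cite{dama} observed that many familiar classes are of the form $\ORD(\F)$ with $\F$ finite. Hell, Mohar and Rafiey \cite{hmr} gave a common recognition algorithm for patterns on three vertices, and Feuilloley and Habib \cite{fh} listed the resulting classes. Two general questions arise for larger patterns: how hard are these classes to recognize, and which classes can be described at all? For the first, a dichotomy was conjectured in \cite{hmr}. Kun and Ne\v{s}et\v{r}il \cite{kn} refuted it by showing that every problem in NP is polynomially equivalent to some $\ORD(\F)$. A polynomial equivalence does not describe the given class itself, so this leaves the second question untouched. Guzm\'an-Pro \cite{gp} has developed a general framework for that question, called local expressions.

Minor-closed classes are a natural test. Forests and outerplanar graphs need only one ordering. Schnyder \cite{schnyder} proved that a graph is planar if and only if it has three orderings such that, for every edge $uv$ and every other vertex $x$, one of the orderings puts $x$ after both $u$ and $v$. This forbids patterns on three vertices. A description of planar graphs with two orderings is implicit in \cite{bcde}. Schnyder's condition does not extend in the obvious way, since with four orderings it holds for all bipartite graphs. We know of no earlier description of this kind for toroidal graphs or for $K_6$-minor-free graphs.

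\subsection*{Summary of our main results}

\begin{theorem}\label{main}
For every minor-closed class $\C$ of graphs there are an integer $d$ and a finite set $\F$ of $d$-ordered patterns such that $\C=\ORD^d(\F)$.
\end{theorem}

Thus $\C$ is defined by a sentence $\exists{<_1}\cdots\exists{<_d}\,\forall x_1\cdots\forall x_k\,\psi$ with $\psi$ quantifier-free, that is, by a sentence of strict NP (SNP). Our set $\F$ is closed under adding edges, so it may equally be forbidden as a set of subgraphs.

For a single ordering we obtain a characterization up to subdivision. The closest earlier result is that of Dujmovi\'c and Wood \cite{dw}: a graph is planar if and only if some subdivision of it has an ordering without two nested edges. Let $G^{(\ell)}$ be the graph obtained by subdividing every edge of $G$ exactly $\ell$ times.

\begin{theorem}\label{single}
Let $\C$ be a minor-closed class that is also closed under subdividing edges and under adding vertices of degree at most one. There are an integer $\ell$ and a finite set $\F$ of ordered graphs such that $\ORD(\F)\subseteq\C$, and $G\in\C$ if and only if $G^{(\ell)}\in\ORD(\F)$.
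\end{theorem}

Theorem \ref{main} does not follow just from the finiteness of the set of excluded minors. A long subdivision of an excluded minor looks like a forest on every small set of vertices. Moreover, a forbidden pattern can never require that a vertex be present. So the orderings must remain a valid certificate after any set of vertices is deleted, including all the walls and separators that were used to find them.

We deal with this by an auxiliary object, a {\em safe template}, defined in Section \ref{sec:templates}. Theorem \ref{structure} says that every graph of $\C$ has a safe template of bounded width. Section \ref{sec:orders} encodes templates by orderings and proves the two theorems above. The results on templates are proved in Section \ref{sec:correct}. They use the graph minor structure theorem \cite{gm16} and the combing lemma of \cite{gst}. They also adapt the homogeneous walls of \cite{gm13,bst}, which are usually used to delete an irrelevant vertex; we use them to allow an arbitrary plane graph to be inserted.

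\section{Templates}\label{sec:templates}

Fix a minor-closed class $\C$. We may assume that it is neither empty nor the class of all graphs. {\em Bounded} will mean bounded in terms of $\C$.

By \cite{gm20}, there is a finite set of graphs $H$ such that a graph lies outside $\C$ exactly when it contains a subdivision of one of them. We call such a subdivision an {\em obstruction}. It consists of {\em branch vertices} joined by paths called {\em threads}. Let $h$ bound $|V(H)|+|E(H)|$ for all these graphs $H$.

A {\em template} $\T$ consists of a graph $L$ and a set of {\em holes}. Each hole $z$ has a {\em rim}, which is a possibly empty sequence of distinct vertices of $L$, and a set of {\em sockets}. A socket is a set of one, two or three vertices of $L$, numbered by distinct elements of $\{1,2,3\}$. All sockets are pairwise disjoint, and the sockets of $z$ avoid the rim of $z$.

To {\em fill} $z$, take a closed disc and cut out one small disc for each socket. Put the rim clockwise on the outer circle, and put each socket on its own circle, clockwise in the order of its numbers. Now draw any graph, without crossings, on these vertices and any number of new vertices. A {\em completion} of $\T$ is the union of $L$ with one filling of each hole. The template is {\em safe} if all its completions belong to $\C$.

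The {\em incidence structure} $I(\T)$ has four sorts of {\em nodes}: the vertices of $L$, the holes, the sockets, and a {\em rim node} $(z,v)$ for each vertex $v$ on the rim of a hole $z$. Its {\em links} are the edges of $L$, the pairs joining each socket to its hole and to its vertices (marked with their numbers), and the pairs joining $(z,v)$ to $z$ and to $v$. It also has a relation $\prec$ that orders the rim nodes of each hole.

We call $\T'$ a {\em subtemplate} of $\T$ if $I(\T')$ is a substructure of $I(\T)$, not necessarily induced. Every completion of $\T'$ is then a subgraph of a completion of $\T$. Hence subtemplates of safe templates are safe.

A template is {\em $a$-guarded} if each hole $z$ is given a set $A_z$ of at most $a$ vertices of $L$, outside its rim and sockets, with the following property. When $z$ and $A_z$ are deleted from the graph of links, the component of any socket $s$ of $z$ contains no other socket or rim node of $z$. This component is the {\em territory} of $s$.

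The {\em frame} of a guarded template is its graph of links, with further edges joining consecutive rim nodes and joining each $z$ to $A_z$. The {\em width} of the template is the treewidth of its frame.

Finally, $\T$ {\em realizes} a graph $G$ if $V(G)\subseteq V(L)$ and the following holds. The other vertices of $L$, called {\em copies}, are pairwise nonadjacent, and each lies in a socket. There is a map $\pi:V(L)\to V(G)$ fixing $V(G)$. Each hole $z$ has a plane graph $\Gamma_z$ on vertices of $G$, bounded by a cycle whose clockwise vertex sequence is the rim of $z$, such that:
\begin{itemize}
\item[(R1)] each vertex of $\Gamma_z$ off the rim is, by itself, a socket of $z$;
\item[(R2)] every other socket of $z$ consists of copies, and $\pi$ maps it bijectively onto an edge of $\Gamma_z$, or clockwise onto an inner triangular face, with no face used twice;
\item[(R3)] every edge of $G$ is the image under $\pi$ of an edge of $L$, or an edge of some $\Gamma_z$.
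\end{itemize}
The {\em standard filling} of $z$ consists of $\Gamma_z$ and an edge from each copy $y$ in a socket of $z$ to $\pi(y)$. Contracting these edges shows that $G$ is a minor of a completion. So only graphs of $\C$ are realized by safe templates. The converse holds with bounded width.

\begin{theorem}\label{structure}
There are constants $a,b,w$ such that every $G\in\C$ is realized by a safe $a$-guarded template of width at most $w$ in which every vertex is adjacent to at most $b$ copies.
\end{theorem}

We also need that an obstruction never has to visit one hole often.

\begin{lemma}\label{sparse}
There is a constant $N$ such that every unsafe $a$-guarded template has an unsafe subtemplate whose graph of links has at most $h$ components and maximum degree at most $N$.
\end{lemma}

Both proofs are given in Section \ref{sec:correct}.

\section{Orderings for minor-closed classes}\label{sec:orders}

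\subsection{What orderings can record}

Consider a family of finite sets, each with a colouring of its ordered pairs of distinct elements by colours from a fixed finite set. The colouring is {\em readable} if, for some fixed $d$, each set has $d$ orderings such that the colour of $(x,y)$ is a fixed function of the $d$ comparisons between $x$ and $y$. Any function of finitely many readable colourings is readable.

Membership of $x$ and of $y$ in a subset $U$ is readable. Use one ordering with $U$ first, a second with the two blocks exchanged, and a third obtained from the first by reversing $U$. So labels from a finite set are readable. An equivalence relation is readable: list the classes one after another, and then reverse each class. A readable colouring of pairs of classes lifts to the elements by substitution.

Part (c) of the next lemma is a form of the theorem of Joret, Micek, Pilipczuk and Walczak \cite{jmpw} on the Boolean dimension of posets of bounded cliquewidth. We give a proof because we need it for arbitrary relations. We write MSO for monadic second-order logic, and refer to \cite{ce} for the standard facts about it.

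\begin{lemma}\label{read}
Fix $j\ge0$ and $q\ge1$. For nodes $x,y$ of a rooted tree, let $t_j(x,y)$ be the node $j$ steps below their lowest common ancestor on the path to $x$. The following are readable.
\begin{itemize}
\item[(a)] Whether $t_j(x,y)$ exists, and its label, if nodes have labels from a finite set.
\item[(b)] The composition of the edge labels on the path from $x$ up to $t_j(x,y)$, if edges are labelled by maps $[q]\to[q]$.
\item[(c)] Any fixed MSO-definable colouring of pairs in relational structures of bounded treewidth.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each node $t$, order the set consisting of $t$ and its children so that labels are readable. Include in these labels the label of $t$ and a mark on $t$ itself. Substitute these orderings into each other along the tree. Then $x$ and $y$ compare as their representatives at the lowest common ancestor do. This proves the cases $j=0,1$.

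For $j\ge2$, add the depth modulo $j$ to the labels. For each residue $s$, reattach every non-root node to its nearest proper ancestor of depth $s$ modulo $j$, or to the root if there is none. If $t_0(x,y)$ has residue $s$, the case $j=1$ in this new tree gives what we need.

(b) Use induction on $q$, for all $j$ at once; the case $q=1$ is trivial. Deleting the edges whose labels are not bijections splits the tree into {\em regions}. Let $g(x)$ be the permutation obtained by composing labels from $x$ to the top of its region.

If a region $Y$ has parent region $Y^+$, the composition from the top of $Y$ to the top of $Y^+$ is not onto. Write it as $\iota_Y\rho_Y$, with $\rho_Y:[q]\to[q-1]$ and $\iota_Y:[q-1]\to[q]$. In the tree of regions, label the edge above $Y$ by $\rho_{Y^+}\iota_Y$, or arbitrarily if $Y^+$ is the root.

Put $t=t_j(x,y)$. If $x$ lies in the region of $t$, the required map is $g(t)^{-1}g(x)$. Otherwise let $X$ be the region of $x$, and $Y$ the region just below that of $t$ on the way to $X$. The map is then
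$$g(t)^{-1}\,\iota_Y\,\mu\,\rho_X\,g(x),$$
where $\mu$ is the composition from $X$ to $Y$ in the tree of regions. In that tree, $Y$ lies $i+1$ steps below the region of $t_0(x,y)$, where $i\le j$ counts the deleted edges between $t_0(x,y)$ and $t$. So $\mu$ is readable by induction. The number $i$, the case distinction and the other factors are readable by (a).

(c) Such a colouring has bounded cliquewidth \cite{ce}. Thus the elements are the leaves of a binary tree with the following property. Call two leaves below a node $t$ equivalent if they have the same colours with every leaf not below $t$; then there are at most $q$ classes, for a fixed $q$. Label each edge by the map that it induces on classes. The colour of $(x,y)$ is determined by the classes of $x$ and $y$ at the two children of $t_0(x,y)$, through a table that we store as a label of $t_0(x,y)$. Apply (a) and (b). \qed
\end{proof}

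Given a {\em horizontal} and a {\em vertical} ordering of an $n$-element set, place the element of ranks $i$ and $j$ at the point $(i,(n+1)^j)$. The highest of any three points lies above the line through the other two. Hence the orientation of a triple depends only on how the two orderings compare its members. The following is the drawing method of \cite{bcde}.

\begin{lemma}\label{draw}
Let $\Gamma$ be a plane graph bounded by a clockwise cycle $b_1\dots b_m$. There are two orderings for which this placement is a straight-line drawing of $\Gamma$, with the same oriented faces, whose upper boundary from left to right is $b_1,\dots,b_m$.
\end{lemma}

\begin{proof}
Triangulate the interior, and add an outer vertex $\omega$ adjacent to all $b_i$, with outer face $b_1\omega b_m$. Take a canonical ordering \cite{fpp} that starts with $b_1,b_m$ and ends with $\omega$. In it, the earlier neighbours of each further vertex form a subpath, with at least one edge, of the current upper boundary.

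Use this as the vertical ordering. Horizontally, start with $b_1<b_m$ and insert each new vertex just after its leftmost earlier neighbour. The new vertex lies above all lines through two earlier points. So its edges create no crossing, and the upper boundary still runs from left to right. Stop before $\omega$. \qed
\end{proof}

\subsection{The construction}

There is an MSO sentence $\varphi$ that holds exactly in the structures $I(\T)$ for which $\T$ is unsafe and the graph of links has maximum degree at most $N$. Indeed, each hole of such a template has boundedly many rim and socket vertices. The part of an obstruction inside a filling is therefore a subdivision of a bounded graph, and it suffices to take fillings from a finite list. The sentence guesses one for each hole and says that the completion contains an obstruction.

By the {\em theory} of a structure with a tuple of distinguished nodes we mean its MSO theory up to the quantifier rank of $\varphi$. For tuples of bounded length there are finitely many theories.

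For each $G\in\C$, take the template $\T_G$ of Theorem \ref{structure} and proceed as follows.

\medskip\noindent{\bf 1. A forest.}
Take an elimination forest of a chordal completion of the frame of width at most $w$. Every edge of the frame joins a node to one of its ancestors. Count each node $u$ among its own descendants. The set $\beta(u)$ of non-descendants adjacent to descendants of $u$ has at most $w$ members. Colour the nodes with $w+1$ colours so that no $\beta(u)$ repeats a colour.

For a descendant $x$ of $u$, let $\kappa(u,x)$ list, for each colour, the relations of $I(\T_G)$ between $x$ and the member of $\beta(u)$ of that colour. Then:
\begin{itemize}
\item[$(*)$] If $\kappa(u,x)=\kappa(u,y)$, then $x$ and $y$ have the same relations to every non-descendant of $u$.
\end{itemize}
For links this is clear. Suppose that $x\prec v$ for a non-descendant $v$. The first non-descendant $v'$ on the rim from $x$ to $v$ lies in $\beta(u)$, so $y\prec v'\preceq v$. The case $v\prec x$ is symmetric.

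\medskip\noindent{\bf 2. Labels.}
Let $\lambda(u)$ be the set of all pairs $(\text{theory of }(P,\bar x),\ \kappa(u,\bar x))$. Here $P$ ranges over the substructures of $I(\T_G)$, not necessarily induced, on descendants of $u$, and $\bar x$ ranges over the tuples of at most $2wN^2$ nodes of $P$. There are boundedly many possible labels $\lambda(u)$.

\medskip\noindent{\bf 3. Supports and names.}
For each edge of $G$ fix one {\em source} as in (R3): an edge of $L$ or a hole. We define the {\em supports} of vertices and edges.
\begin{itemize}
\item The support of a vertex $v$ consists of $v$ and, if $\{v\}$ is a socket, this socket and its hole.
\item If the source of $uv$ is an edge $uy$ with $y$ a copy, its support consists of $y$, the socket of $y$, the hole $z$ of that socket, and the rim node $(z,v)$ if it exists.
\item If the source of $uv$ is a hole $z$, its support consists of $z$ and those of $(z,u),(z,v)$ that exist.
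\end{itemize}
Other edges have empty support.

The pairs $vz$ with $v$ on the rim of $z$ form a minor of the frame. Orient them with out-degrees at most $w$. Say that $v$ {\em owns} $z$ if the pair is directed from $v$ to $z$, or if $v$ is a vertex of $\Gamma_z$ off the rim. Also orient $G$ with bounded out-degrees, which is possible in a proper minor-closed class. Now put arcs along links as follows:
\begin{itemize}
\item from each vertex to its socket and to the adjacent copies;
\item from each socket and each rim node to its hole;
\item to $(z,v)$, from $v$ if $v$ owns $z$, and from $z$ otherwise;
\item from $u$ to $(z,u)$, if this node exists and $z$ is the source of an edge directed out of $u$.
\end{itemize}
Out-degrees are bounded. Number the arcs leaving each node. A {\em name} is a vertex of $G$ followed by at most four arc numbers, and it denotes the node so reached, if any. Every node in the support of a vertex or edge has a name starting at that vertex or at an end of that edge.

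\medskip\noindent{\bf 4. Drawings.}
Apply Lemma \ref{draw} to each $\Gamma_z$. At most $w$ vertices of $\Gamma_z$ do not own $z$; index them by the arcs from $z$ to their rim nodes. For each vertex $v$ of $\Gamma_z$, label the node $(z,v)$ or $\{v\}$ with the index of $v$, if it has one, and with the horizontal and vertical comparisons between $v$ and each non-owner.

Colour the holes with boundedly many colours so that holes with a common owner get different colours. To see that this is possible, take a tree decomposition of bounded width of the graph of pairs $vz$ with $v\in V(\Gamma_z)$, which is a minor of the frame. Add to each bag the holes owned by its vertices. The result is a tree decomposition of bounded width in which holes with a common owner share a bag.

For each colour take two orderings of $V(G)$. They list the owners of each hole of that colour in horizontal and in vertical order, respectively.

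\medskip\noindent{\bf 5. The remaining orderings.}
Add boundedly many orderings that make the following {\em data} of a pair $u,v\in V(G)$ readable.
\begin{itemize}
\item Which names starting at $u$ or $v$ denote nodes, and the sorts, colours and labels of these nodes.
\item For any two of these nodes: equality, the relations of $I(\T_G)$, the ancestor relation, $\kappa$, membership in $A_z$, and membership in a territory.
\item Whether $uv$ is an edge and, if so, the kind of its source and names for the nodes of its support.
\end{itemize}
The first two items are MSO-definable in the labelled frame with its arcs and forest edges, a structure of bounded treewidth. So Lemma \ref{read}(c) applies. For the third, split $G$ into boundedly many forests and apply Lemma \ref{read}(c) to each.

\medskip
Every $G\in\C$ now has the same number $d$ of orderings. Call these $d$-ordered graphs {\em chosen}. Let $k$ be a sufficiently large constant. Let $\F$ consist of the patterns on at most $k$ vertices that have no order-preserving embedding, as a subgraph, in a chosen graph.

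\subsection{Proof of Theorem \ref{main}}

Clearly $\C\subseteq\ORD^d(\F)$. Conversely, let $G'$ be a $d$-ordered graph in which no member of $\F$ occurs. If it has at most $k$ vertices, it is a subgraph of a member of $\C$. So assume that it has more.

The orderings of $G'$ determine the data of Step 5. Any $k$ vertices embed in a chosen graph, where they have the same data. Hence the data read from different pairs agree, equality of names is an equivalence relation, and all data respect it. Call its classes nodes.

Every bounded set of nodes has a {\em reading}: an injection into some $I(\T_G)$ that preserves all the data. To get one, choose a name for each node and embed the vertices at which these names start. Each use of readings below involves a number of nodes that does not depend on $k$, and we take $k$ larger than all these numbers.

Keep only the nodes in supports of vertices and edges of $G'$. They define a template $\T'$. Its graph consists of $V(G')$, the copies kept, and those sources of edges of $G'$ that are edges. Its holes, rims, sockets and sets $A_z$ are given by the data. If an edge $uv$ has source $uy$ with $y$ a copy, put $\pi(y)=v$. Readings show that $\pi$ is well defined and that $\T'$ is a template.

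\medskip\noindent{\bf A. The template $\T'$ is $a$-guarded.}
Readings give $|A_z|\le a$, and show that $A_z$ avoids the rim and sockets of $z$. Consider the nodes declared to be in the territory of a socket $s$ of $z$. By readings, they include $s$, include no other socket or rim node of $z$, and are closed under links that avoid $z$ and $A_z$. This proves the claim.

\medskip\noindent{\bf B. The graph $G'$ is a minor of a completion of $\T'$.}
For a hole $z$, let $U_z$ be the set of vertices of $G'$ that lie on its rim or form one of its sockets. By the definition of supports, $U_z$ contains the ends of all edges with source $z$, and it contains $\pi(y)$ for every copy $y$ in a socket of $z$.

Step 4 determines a horizontal and a vertical comparison for any two members of $U_z$, and readings show that these are linear orderings. Place $U_z$ in the plane accordingly. Draw a segment for every edge with source $z$, and a segment $\pi(y)\pi(y')$ for any two copies in a common socket of $z$. Then:
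\begin{itemize}
\item no two segments cross;
\item each socket of size three is mapped clockwise onto a triangle with no point inside, and no triangle is used twice;
\item the rim vertices appear from left to right in rim order, and the ray going vertically up from a rim vertex crosses no segment.
\end{itemize}
Indeed, a violation would involve boundedly many nodes and depend only on the two orderings. A reading would reproduce it in the drawing of some $\Gamma_z$, contrary to Lemma \ref{draw} and (R2).

Enclose the picture in a disc. Move each rim vertex up its ray to the boundary, leaving a new vertex behind and making the ray an edge. Put each socket inside its triangle, or beside its segment or point, and join each copy $y$ to the point of $\pi(y)$. This is a filling of $z$. Contracting the rays and the joining edges in all holes yields a graph containing $G'$.

\medskip\noindent{\bf C. The template $\T'$ is safe.}
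Suppose not. Let $M$ be the incidence structure of the subtemplate given by Lemma \ref{sparse}, so that $M$ satisfies $\varphi$. By readings, the ancestor relation makes $M$ a rooted forest in which linked nodes are comparable. Let $M_u$ be the part of $M$ on the descendants of $u$. Let $\bar x_u$ list the nodes of $M_u$ that are related in $M$ to a node outside $M_u$.

By readings, at most $w$ nodes outside $M_u$ are linked to $M_u$. Two nodes related by $\prec$ are linked to the same hole. So every member of $\bar x_u$ is within two links of one of those $w$ nodes, and $\bar x_u$ has length at most $2wN^2$.

If $u'$ is a child of $u$, then $M_{u'}$ is a union of components of the graph of links, or is linked to $u$ or to one of the $w$ nodes. Hence $u$ has at most $h+(w+1)N$ children. There are at most $h$ roots.

We show, from the leaves upwards, that
\begin{equation}\label{inv}
(\text{theory of }(M_u,\bar x_u),\ \kappa(u,\bar x_u))\in\lambda(u).
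\end{equation}
Let $u_1,\dots,u_m$ be the children of $u$. Take a reading, in some $I(\T_G)$, of $u$, the $u_i$ and the tuples $\bar x_{u_i}$. By (\ref{inv}) for $u_i$, the descendants of $u_i$ in $I(\T_G)$ carry a substructure $(P_i,\bar y_i)$ with the same theory as $(M_{u_i},\bar x_{u_i})$ and with $\kappa(u_i,\bar y_i)=\kappa(u_i,\bar x_{u_i})$. The $P_i$ are disjoint, since the $u_i$ are incomparable.

Form $P$ from $u$ and the $P_i$ by copying the relations of $M$ between the different parts, with $\bar y_i$ in place of $\bar x_{u_i}$. These relations hold in $I(\T_G)$, by $(*)$ applied to one end at a time. Let $\bar y$ be the tuple that corresponds to $\bar x_u$. By $(*)$ again, $\kappa(u,\bar y)=\kappa(u,\bar x_u)$. By the composition theorem for MSO, $(P,\bar y)$ and $(M_u,\bar x_u)$ have the same theory. This proves (\ref{inv}).

Finally take a reading of all the roots together. By (\ref{inv}), some $I(\T_G)$ has a substructure with the same theory as $M$. It satisfies $\varphi$, so $\T_G$ has an unsafe subtemplate, a contradiction.

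\medskip
By B and C, the graph $G'$ belongs to $\C$. \qed

\subsection{Proof of Theorem \ref{single}}

Take $d$, $k$ and the chosen graphs as above, and put $\ell=2d$. For a chosen graph $G$, order $G^{(\ell)}$ as follows. First list $V(G)$. Then, for $i=1,\dots,d$, list the subdivision vertices at distance $i$ from the nearer end of their edge, sorted by the position of that end in $<_i$. The vertices with no earlier neighbour are exactly those of $G$.

Let $\F$ consist of the ordered graphs on at most $k'$ vertices that occur in none of these orderings, where $k'$ is large in terms of $k$ and $d$. Then $G^{(\ell)}\in\ORD(\F)$ for $G\in\C$. Since $G$ is a minor of $G^{(\ell)}$, it remains to prove that $\ORD(\F)\subseteq\C$.

Let $J$ be an ordered graph in which no member of $\F$ occurs. By the closure assumption, we may delete vertices of degree at most one until none is left. Call a vertex of $J$ {\em low} if it has no earlier neighbour. Whenever we embed a bounded part of $J$ in some $G^{(\ell)}$, we include two neighbours of each vertex of interest, one of them earlier if possible. Such a vertex is then mapped into $V(G)$ if and only if it is low.

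It follows that all vertices that are not low have degree two, and that they form paths of exactly $\ell$ vertices joining distinct low vertices, with at most one path for each pair. So $J=J_0^{(\ell)}$ for a graph $J_0$ on the low vertices.

For each low vertex $v$ choose one path leaving it, and let $v_i$ be the $i$-th vertex after $v$ on this path. Put $u<_iv$ if $u_i$ precedes $v_i$. Embed any $k$ low vertices together with their chosen paths and the paths between them. This embeds the corresponding subgraph of $J_0$ in a chosen graph, preserving all $d$ orderings. By the proof of Theorem \ref{main}, $J_0\in\C$, and hence $J\in\C$. \qed

\section{The correctness of the template results}\label{sec:correct}

We use the combing lemma of Golovach, Stamoulis and Thilikos \cite{gst}. It is stated there for linkages. The form below follows by splitting every branch vertex into one terminal for each of its threads.

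\begin{lemma}[\cite{gst}]\label{comb}
There are constants $q$ and $r$, with $r\ge3$ odd, such that the following holds. Let $Q$ be a graph drawn in a closed annulus. Suppose that $Q$ has $r$ disjoint nested cycles, the first and last of which bound the annulus, and $q$ disjoint paths, called rails, each meeting every cycle in a nonempty path. Let $J$ be an obstruction with no branch vertex in $Q$, such that every edge of $J$ at a vertex interior to the annulus belongs to $Q$.

Then $J\cup Q$ contains an obstruction with the same branch vertices whose part in the closed annulus spanned by the three middle cycles is contained in the rails.
\end{lemma}

\subsection{Proof of Lemma \ref{sparse}}

Let $J$ be an obstruction in a completion. Regard each edge of $J$ as belonging to $L$ or to exactly one filling, and discard the unused edges of the fillings. A {\em passage} of a hole $z$ is a component of its filling that has an edge but has no branch vertex and no socket vertex. It is a path between two rim vertices, and its {\em span} is the difference of their positions on the rim.

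Choose the completion and $J$ to minimize $|V(J)\cap V(L)|$, and subject to that the total span of all passages. Fix a hole $z$. No rim vertex other than a branch vertex has two edges in the filling of $z$, since it could be replaced by a new vertex.

Extend each territory by the new vertices in the fillings of its holes. An edge leaving the territory of a socket of $z$ then ends in $A_z$ or belongs to the filling of $z$. Call the socket {\em heavy} if its territory contains a branch vertex or a $J$-neighbour of $A_z$. These territories are disjoint, so at most $h+ah$ sockets of $z$ are heavy.

Every other socket of $z$ is disjoint from $J$. Indeed, outside the filling of $z$, the edges of $J$ in its territory form at most one path, with both ends in the socket. We could replace this path by an edge across the disc of the socket, replace the socket vertices by new vertices, and move the socket elsewhere. This would reduce $|V(J)\cap V(L)|$.

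It follows that the components of the filling that have edges but are not passages form a subdivision of a bounded graph. We call them {\em anchored}. It remains to bound the number of passages.

The passages cut the disc into {\em zones}, which are the nodes of a tree whose edges are the passages. Boundedly many zones contain an anchored component or a heavy socket, and these cut each zone into boundedly many regions. No region borders two passages of the same thread, since joining them across the region would cut rim vertices out of that thread. So the tree has bounded degree.

Root the tree at the zone that touches the boundary between the last and the first rim vertex. If there are many passages, the tree has a long descending path. So for any given $t$ we find $t$ consecutively nested passages, with ends
$$l_1<\dots<l_t<r_t<\dots<r_1,$$
such that the zones between them contain no anchored component and no heavy socket. Draw $t$ disjoint paths across these passages, forming a $t\times t$ grid.

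For large $t$, apply Lemma \ref{comb} to concentric cycles of this grid, with all rails on one side. We obtain an obstruction $J'$, contained in the union of $J$ and the grid, that misses a vertex of the grid. By minimality $J'$ still contains all $2t$ ends, so it pairs them by $t$ disjoint paths in the filling.

If each of these paths joined some $l_i$ to some $r_j$, each would meet every column of the grid, and no vertex would be missed. So two of the $l_i$ are paired. This decreases the total span, a contradiction.

Thus every filling uses boundedly many rim and socket vertices. Keep $L\cap J$, the holes whose fillings contain an edge or a new vertex of $J$, and the rim and socket entries incident with edges of these fillings. This subtemplate is unsafe. Its graph of links has bounded degree and has no more components than $J$. \qed

\subsection{One layer of the construction}

We use the structure theorem \cite{gm16} in the following standard form. There is a constant $a$ such that every graph of $\C$ has a tree decomposition of adhesion at most $a$ in which each torso is as follows. After deleting a set $A$ of at most $a$ vertices, it is the union of a graph $G_0$, drawn in a surface of Euler genus at most $a$, and at most $a$ disjoint {\em vortices}. A vortex meets $G_0$ in the vertices $x_1,\dots,x_n$ lying, in this order, on the boundary of a disc whose interior avoids $G_0$. These discs are disjoint. The vortex has a path decomposition $B_1,\dots,B_n$ of width at most $a$ with $x_j\in B_j$.

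Put $b=2a+8$. We build the template in layers, keeping it safe throughout. A layer starts from a safe template $\T$, an induced subgraph $G_1\in\C$ of its graph $L$, and a set $R$ of $b$ vertices of $G_1$, called {\em roots}. The vertices of $G_1-R$ have all their neighbours in $G_1$, and they lie in no rim or socket.

Apply the structure theorem to $G_1$. Choose a bag $B$ such that every component of $G_1-B$ contains at most $b/2$ roots, and let $A$ and $G_0$ refer to its torso. Put $X=B\cup R$. The components of $G_1-X$ are called {\em flaps}, and each has at most $a+b/2<b$ neighbours. Let $T$ be the graph on $X$ in which two vertices are adjacent if they are adjacent in $G_1$ or are neighbours of a common flap.

Let $\Gamma$ be the embedded graph $G_0\cap T$, with the following additions in the disc of each vortex: the edges $x_jx_{j+1}$ that are not yet present, and a new central vertex adjacent to all $x_j$. Let $Z$ consist of the central vertices, the roots in $G_0$, and the vertices of $G_0$ adjacent to a component of $G_1-B$ that contains a root. Then $Z$ is bounded. A vertex of $\Gamma$ is {\em free} if it is neither in $Z$ nor adjacent to $Z$ in $\Gamma$. By construction:
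\begin{itemize}
\item[(P1)] Free vertices lie in $X\setminus(A\cup R)$ and have the same neighbours in $\Gamma$ as in $T-A$. The graph $T-(A\cup R)$ is contained in the union of $\Gamma$ and the vortices.
\end{itemize}
We may also assume:
\begin{itemize}
\item[(P2)] No nonempty connected set $Y$ of free vertices has a neighbourhood in $\Gamma$ that has at most two vertices or is a triangle.
\end{itemize}
Indeed, if there is such a set $Y$, delete it from $X$ and from $\Gamma$. If it has exactly two neighbours and they are nonadjacent, join them by an edge drawn along a path through $Y$. Then $Y$ and the flaps adjacent to it merge into one flap with at most $a+3<b$ neighbours, and (P1) holds for the new graph $T$. Repeat until (P2) holds.

A closed disc of the surface is {\em clean} if it is bounded by a cycle of $\Gamma$ and all vertices in it are free. It is {\em good} if it is clean and lies in the interior of another clean disc. By (P2), every triangle drawn in a clean disc bounds a face there, so no $K_4$ is drawn in a clean disc.

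The {\em cells} of a good disc are the vertices, edges and triangles of $\Gamma$ drawn in it. We identify cells with their vertex sets. For a flap $K$, the set $N(K)\setminus A$ is a clique of $T$. If this clique contains a vertex or an edge interior to a good disc, then by (P1) and the preceding paragraph it is a cell of that disc.

For a cell $S$, let $G_S$ consist of $S\cup A$, the flaps $K$ with $N(K)\setminus A=S$, and all edges incident with these flaps. If $|S|=1$, we also include the edges between $S$ and $A$.

To {\em open} a good disc, orient it and create a hole $z$ as follows. The rim is the boundary cycle, $\Gamma_z$ is the part of $\Gamma$ in the disc, and $A_z=A$. Delete from $L$ the edges of $\Gamma$ interior to the disc. Make each interior vertex a socket. For each interior edge and each triangle $S$ of the disc that has a flap, replace $S$ within $G_S$ by new copies, and make these copies a socket, numbered clockwise.

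Let $\D$ be a family of good discs with disjoint interiors. We write $\T[\D]$ for the result of opening them all, and $\Gamma_\D$ for $\Gamma$ with everything in their interiors removed.

\begin{lemma}\label{open}
There is a family $\D$ such that $\T[\D]$ is safe and $\Gamma_\D$ has bounded treewidth.
\end{lemma}

\begin{proof}
The empty family gives a safe template. Among all families that do, choose $\D$ so that $\Gamma_\D$ has the fewest edges. Suppose that its treewidth is very large.

\medskip\noindent{\bf A. A homogeneous wall.}
By the grid theorem \cite{gm5}, $\Gamma_\D$ contains a large wall. Since the genus is bounded, a large subwall is drawn in a disc bounded by its perimeter \cite{grs}. Among $|Z|+1$ subwalls with disjoint discs, one has a disc that avoids $Z$. Removing its two outer layers leaves a large wall in a good disc. Orient this disc.

Enumerate $A$. The {\em type} of a cell $S$, with its vertices enumerated clockwise, is the set of graphs on at most $h+a+3$ vertices, among them the labelled vertices $S\cup A$, that have a subdivision in $G_S$ with the labelled vertices in place. There are boundedly many types.

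A sufficiently large wall contains a wall of any prescribed height each of whose bricks encloses a large subwall. If the disc of some brick misses a type that occurs in the disc of the whole wall, start again inside that brick. This can happen only boundedly often. So we obtain a wall $W\subseteq\Gamma_\D$ of any prescribed height, bounding a good disc $D$, such that every type occurring in $D$ occurs in the disc of every brick.

Put $p=h+ah+h^3$. We take $W$ to consist of a large central subwall $W_0$ surrounded by $3p+h+1$ disjoint annuli in the interior of $D$. Each annulus has $r$ cycles, and all are crossed by $q$ rails that end on the perimeter of $W_0$. The height of $W_0$ is fixed in part D.

Let $D_0$ be the union of the discs of two adjacent bricks of $W_0$. The interior of each member of $\D$ is a face of $\Gamma_\D$, so it lies inside or outside $D_0$. Form $\D'$ from $\D$ by removing the members inside $D_0$ and adding $D_0$. Then $\Gamma_{\D'}$ has fewer edges, so some completion of $\T[\D']$ contains an obstruction $J$. We shall show that $\T[\D]$ is unsafe too.

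\medskip\noindent{\bf B. Combing the obstruction.}
Draw the fillings of the discs of $\D'$ in the surface. We may assume that each contains the boundary cycle of its disc and that its other edges are subdivided. Let $Q$ be the plane graph in $D$ formed by $\Gamma_{\D'}$, these fillings, and an edge or triangle on each socket of size two or three. A cell that was turned into a socket is now identified with that socket. Every edge of $Q$ either is an edge of the completion or is {\em virtual}, meaning that it joins two neighbours of a flap.

Call a cell $S$ of $D$ {\em special} if one of its flaps contains a branch vertex, or $J$ uses an edge of $G_S$ incident with $A$, or all vertices of $S$ are branch vertices. There are at most $p$ special cells.

The obstruction passes through the flaps of any other cell $S$ only along paths between vertices of $S$. Replace each such path by the corresponding edge of $Q$, and {\em assign} that edge to the flap. The result $J_1$ is again an obstruction.

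One of the annuli contains no branch vertex and no vertex of a special cell. Every edge of $J_1$ at an interior vertex of this annulus belongs to $Q$. Apply Lemma \ref{comb} to obtain an obstruction $J_2$, and assign each new virtual edge to a flap adjacent to both its ends. No edge is assigned to a flap of a special cell. Let $D^*$ be the disc bounded by the middle cycle of the annulus. From its boundary, $J_2$ enters the interior of $D^*$ only along rails, at vertices $t_1,\dots,t_m$ with $m\le q$.

\medskip\noindent{\bf C. The inner diagram.}
Take the part of $J_2\cap Q$ interior to $D^*$, together with the $t_i$ and the vertices of the special cells in $D^*$. Suppress all vertices of degree two except the branch vertices and the vertices of special cells. For each special cell in $D^*$, draw a small disc inside or beside it and join this disc to the vertices of the cell.

The resulting plane diagram $\Phi$ has size bounded in terms of $h$, $p$ and $q$. In particular, its size does not depend on the height of $W_0$.

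\medskip\noindent{\bf D. Rebuilding the diagram.}
Complete $\T[\D]$ by using the standard filling in the discs of $\D$ that lie in $D^*$, and the previous fillings everywhere else. In the standard fillings, contract each copy onto its original. Call the resulting graph $G^*$. Every cell of $\Gamma$ in $D^*$ is present in $G^*$ with its graph $G_S$.

Choose $p$ subwalls of $W_0$, called {\em islands}, far from each other and from the perimeter of $W_0$. Each consists of one brick surrounded by three disjoint cycles, the outermost of which is its perimeter. On this perimeter fix vertices $u_1,u_2,u_3$ at which edges of $W_0$ leave the island, and from which three disjoint paths of the island reach all three cycles.

Give each special cell $S$ in $D^*$ its own island, and choose a cell $S'$ of the same type in the central brick. Within the disc of the island, $\Gamma$ has $|S'|$ disjoint paths from $S'$ to $\{u_1,\dots,u_{|S'|}\}$. Otherwise, by Menger's theorem, a set $Y$ of fewer than $|S'|\le3$ vertices separates these two sets there. By (P2), some vertex of $S'\setminus Y$ is joined to the perimeter by a path avoiding $Y$. This path meets all three cycles. One of the cycles avoids $Y$, and so does one of the fixed paths from $u_1,\dots,u_{|S'|}$, a contradiction.

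By planarity, the disjoint paths preserve the cyclic order of $S'$. After twisting $\Phi$ near its small discs, we can therefore draw it in the disc of $W_0$ so that:
\begin{itemize}
\item the small discs are the islands;
\item the edge from a vertex of $S$ ends at the $u_i$ that is joined to the corresponding vertex of $S'$;
\item each $t_i$ is at the end of its rail.
\end{itemize}
Only boundedly many such drawings are needed, up to homeomorphism. So, if $W_0$ is high enough, each can be traced along $W_0$ outside the islands, with the vertices of $\Phi$ becoming disjoint trees and its edges becoming paths.

Now remove from $J_2$ its part interior to $D^*$, and its parts in $G_S$ for the special cells $S$ in $D^*$. In their place put the rails from the $t_i$ to $W_0$, the traced drawing, and the paths in the islands. Add also, in each $G_{S'}$, a homeomorphic copy of $J_2\cap G_S$ that respects the labelled vertices. This copy exists because $S$ and $S'$ have the same type. Let $J_3$ be the resulting graph. Contracting each tree together with its paths to the cells $S'$ gives a graph containing an obstruction. Hence $J_3\notin\C$.

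\medskip\noindent{\bf E. Removing the virtual edges.}
Assign each newly used edge that is not in $G^*$ to a flap adjacent to both its ends. This is never a flap of a cell $S'$, since the island paths use no edge within $S'$. So all flaps with assigned edges are disjoint from $J_3$.

The edges assigned to one flap lie in a cell, and they do not form a triangle. Indeed, the traced drawing, rails and island paths contain no triangle, while a triangle of $J_2$ consists of branch vertices, which would make its cell special. So the edges assigned to a flap have a common end, and contracting the flap onto that end creates them all.

Thus $J_3$ is a minor of $G^*$, and hence of a completion of $\T[\D]$. This contradicts the safety of $\T[\D]$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Start with $L=G$ and no holes, which is a safe template. If $G$ has at most $b$ vertices we are done. Otherwise build a layer with $G_1=G$ and any $b$ roots, opening the discs given by Lemma \ref{open}.

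Then treat each flap $K$ in turn. Let $N(K)$ be its neighbourhood in the current graph $L$. If $|K\cup N(K)|\le b$, do nothing. Otherwise build a layer on $K\cup N(K)$, taking as roots $N(K)$ and enough vertices of $K$. The map $\pi$ identifies this graph with a subgraph of $G$, so it lies in $\C$. Since $|N(K)|<b$, the number of non-roots decreases, and the recursion ends. The final template is safe.

Conditions (R1)--(R3) hold by the definition of opening. Roots are never free, so a vertex is free in at most one layer, and the sockets are disjoint. The vertices and flaps of a socket of $z$ are linked to the rest of the template only through $z$ and $A_z$, and later layers preserve this. So the template is $a$-guarded.

An end of an edge is replaced by a copy only while the other end lies in a flap, and every copy in a later layer is a root. Hence copies are pairwise nonadjacent. Moreover, the copies adjacent to a vertex are roots of the first layer that puts it in $X$, or neighbours of its last flap. So there are at most $b$ of them.

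It remains to bound the width. In one layer, let $\Gamma^+$ be $\Gamma_\D$ with the hole node, the rim nodes, and the frame edges among them and the rim drawn in each disc. We claim that $\Gamma^+$ has bounded treewidth.

Otherwise it has a large wall drawn in a disc. The nodes of a hole and its rim are within distance four of each other, so a hole that meets the middle of the wall meets only bricks at bounded distance from each other. Take $s$ widely spaced horizontal paths and $s$ widely spaced vertical paths in the middle of the wall. In each, replace every added node by the whole boundary cycle of its hole. We get two families of $s$ disjoint connected subgraphs of $\Gamma_\D$, with every member of one meeting every member of the other. This forces treewidth at least $s-1$, which for large $s$ contradicts Lemma \ref{open}.

Take a tree decomposition of $\Gamma^+$ of bounded width. To each bag containing a vortex vertex $x_j$, add $B_j$. This is still a tree decomposition, because $x_jx_{j+1}$ is an edge. For each socket attach a bag containing the socket, its vertices and its hole. Then add $A\cup R$ to every bag.

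By (P1), this decomposition covers the part of the frame belonging to the layer, and the neighbourhood of each flap lies in one bag. That neighbourhood also lies in every bag of the layer built on the flap, or in the single bag $K\cup N(K)$ if no layer was built. So these decompositions join into a tree decomposition of the frame of bounded width. \qed

\section{Remarks and conclusions}

The numbers $d$ and $k$ depend on the class, and the proof gives no useful bounds on them. Small explicit sets of patterns, comparable to Schnyder's, would be of interest already for the torus and for linklessly embeddable graphs.

Closure under minors cannot be weakened to closure under topological minors in Theorem \ref{main}. There are uncountably many classes of the latter kind, and only countably many finite sets of patterns. This argument does not apply to classes with finitely many excluded topological minors, and we do not know whether the theorem extends to them.

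We have not shown that one ordering suffices without subdividing edges. We leave open whether $d$ can be bounded independently of $\C$, and whether the planar graphs are of the form $\ORD(\F)$ for a finite set $\F$.

\begin{thebibliography}{99}

\bibitem{bcde} M.J. Bannister, Z. Cheng, W.E. Devanny, D. Eppstein. Superpatterns and universal point sets. J. Graph Algorithms Appl. 18 (2014).

\bibitem{bst} J. Baste, I. Sau, D.M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. SIAM J. Comput. 52 (2023).

\bibitem{ce} B. Courcelle, J. Engelfriet. Graph Structure and Monadic Second-Order Logic. Cambridge University Press, 2012.

\bibitem{dama} P. Damaschke. Forbidden ordered subgraphs. In: Topics in Combinatorics and Graph Theory, Physica-Verlag, 1990.

\bibitem{dw} V. Dujmovi\'c, D.R. Wood. Stacks, queues and tracks: layouts of graph subdivisions. Discrete Math. Theor. Comput. Sci. 7 (2005).

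\bibitem{fh} L. Feuilloley, M. Habib. Graph classes and forbidden patterns on three vertices. SIAM J. Discrete Math. 35 (2021).

\bibitem{fpp} H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. Combinatorica 10 (1990).

\bibitem{grs} J.F. Geelen, R.B. Richter, G. Salazar. Embedding grids in surfaces. European J. Combin. 25 (2004).

\bibitem{gst} P.A. Golovach, G. Stamoulis, D.M. Thilikos. Combing a linkage in an annulus. SIAM J. Discrete Math. 37 (2023).

\bibitem{gp} S. Guzm\'an-Pro. Local expressions of hereditary classes. arXiv:2401.08796.

\bibitem{hmr} P. Hell, B. Mohar, A. Rafiey. Ordering without forbidden patterns. ESA 2014; arXiv:1408.1461.

\bibitem{jmpw} G. Joret, P. Micek, M. Pilipczuk, B. Walczak. Cliquewidth and dimension. SODA 2024.

\bibitem{kn} G. Kun, J. Ne\v{s}et\v{r}il. Dichotomy for orderings? SODA 2026; arXiv:2504.13268.

\bibitem{gm5} N. Robertson, P.D. Seymour. Graph minors. V. Excluding a planar graph. J. Combin. Theory Ser. B 41 (1986).

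\bibitem{gm13} N. Robertson, P.D. Seymour. Graph minors. XIII. The disjoint paths problem. J. Combin. Theory Ser. B 63 (1995).

\bibitem{gm16} N. Robertson, P.D. Seymour. Graph minors. XVI. Excluding a non-planar graph. J. Combin. Theory Ser. B 89 (2003).

\bibitem{gm20} N. Robertson, P.D. Seymour. Graph minors. XX. Wagner's conjecture. J. Combin. Theory Ser. B 92 (2004).

\bibitem{schnyder} W. Schnyder. Planar graphs and poset dimension. Order 5 (1989).

\end{thebibliography}

\end{document}
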